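\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sK}{\mathscr K}
\newcommand{\dd}{\mathbf D}
\newcommand{\nn}{\mathbf N}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the quasianalytic Remez inequality]{A short proof of the quasianalytic\\ Remez inequality on tame sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Remez inequality, quasianalytic functions, Bang degree, sets with cusps}
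\subjclass[2020]{41A17, 26E10}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Rainer's Remez inequality for quasianalytic Denjoy--Carleman functions on tame compact sets. Rolle's theorem shows that the size of the function on a set of positive measure controls one of its Taylor remainders, of order at most the Bang degree. This reduces the problem to the classical Remez inequality for polynomials. The resulting estimate is stronger than the original one: the exponent depends on the set only through its diameter, and neither the regularity of the weight nor the dimension of the target enters the constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A polynomial that is small on a set of positive measure cannot be large nearby. In one variable, the optimal bound was found by Remez \cite{Rem}: if $I$ is a compact interval, $F\subseteq I$ is measurable with $|F|>0$, and $Q$ is a real polynomial of degree at most $j$, then
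\begin{equation}\label{eq:Remez}
 \|Q\|_I\le T_j\Big(\frac{2|I|}{|F|}-1\Big)\,\|Q\|_F,
\end{equation}
with $T_j$ the Chebyshev polynomial. Brudnyi and Ganzburg \cite{BG} carried this over to convex bodies, and Pierzcha{\l}a \cite{Pie} to a family $\sK(\R^n)$ of compact sets which may have cusps. Fat compact subanalytic sets are examples.

For quasianalytic functions, the part of the degree is played by an integer that goes back to Bang \cite{Ban}. The corresponding Remez inequality is due to Nazarov, Sodin, and Volberg \cite{NSV} on intervals, and to Rainer on convex bodies \cite{Rai23} and, recently, on all sets in $\sK(\R^n)$ \cite{Rai26}. The purpose of this note is to give a simpler proof of the last result.

\subsection{The Remez inequality on tame sets}

By a \emph{weight} we mean a sequence $\mu=(\mu_j)_{j\ge1}$ with $0<\mu_1\le\mu_2\le\cdots$. For $M_0>0$ put $M_j:=M_0\mu_1\cdots\mu_j$. A map $f=(f_1,\dots,f_m):L\to\R^m$ on a convex body $L\subseteq\R^n$ is \emph{$(\mu^{|N},M_0)$-smooth} if it is $\mathcal C^N$ and
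\[
 \sum_{i=1}^m\sum_{|\alpha|=j}\frac{j!}{\alpha!}\,|\partial^\alpha f_i(x)|\le M_j,
 \qquad x\in L,\quad 0\le j\le N.
\]
For $m=1$, the $j$-th derivative of $t\mapsto f(x+tv)$ is then bounded by $|v|^jM_j$ as long as $x+tv\in L$. For $b\in(0,1)$, the \emph{Bang degree} is
\[
 \dd_\mu(b):=\sup\Big\{l\in\N:\sum_{j=j_0+1}^{l}\frac1{\mu_j}<e\Big\},
 \qquad j_0:=\lceil\log(1/b)\rceil .
\]
It satisfies $\dd_\mu(b)\ge j_0\ge1$ and is finite in the quasianalytic case $\sum_j1/\mu_j=\infty$. Moreover, $\dd_{a\mu}(b)$ increases with $a>0$ and decreases with $b$. The family $\sK(\R^n)$ is recalled in Definition~\ref{d:adm}.

We prove the following theorem.

\begin{theorem}\label{t:main}
For each $K\in\sK(\R^n)$ there is $\nu_K\in(0,1]$ with the following property. Let $\mu$ be a weight and $M_0>b_0>0$, and suppose that
\[
 \dd:=\dd_{\diam(K)\,\mu}(\tfrac{b_0}{M_0})<\infty .
\]
Let $L\supseteq K$ be a convex body and $f:L\to\R^m$ a $(\mu^{|\dd+1},M_0)$-smooth map with $\|f\|_K\ge b_0$. If $E\subseteq K$ is measurable with $|E|>0$ and $\lambda:=|E|/|K|$, then
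\begin{equation}\label{eq:main}
 \|f\|_K\le\Big(\frac{2e^3}{1-(1-\lambda)^{\nu_K}}\Big)^{2\dd}\,\|f\|_E .
\end{equation}
For a convex body $K$ one can take $\nu_K=1/n$.
\end{theorem}

The main theorem of \cite{Rai26} involves two further constants. With $d$ as in Definition~\ref{d:adm}, let $a_K:=\diam(K)$ if $d=1$ and
\[
 a_K:=4\,\frac{(d+1)^{d+1}}{(d-1)^{d-1}}\max\{\diam(K),1\}\quad\text{if } d\ge2 .
\]
Let $\mathbf C_N:=(4e^{4+\gamma(N)})^N$, where $\gamma(N):=\sup_{1\le s\le N}s\tilde\mu'(s)/\tilde\mu(s)\ge0$ for an increasing piecewise $\mathcal C^1$ function $\tilde\mu$ interpolating $\mu$.

\begin{corollary}[{\cite[Theorems 1.1 and 4.13]{Rai26}}]\label{c:Rainer}
Let $K,L,\mu,M_0,b_0,E$ be as above and suppose that $\nn:=2\,\dd_{a_K\mu}(\frac{b_0}{mM_0})$ is finite. Every $(\mu^{|\nn},M_0)$-smooth map $f:L\to\R^m$ with $\|f\|_K\ge b_0$ satisfies
\[
 \|f\|_K\le\mathbf C_\nn\Big(\frac{m\,|K|^{\nu_K}}{|K|^{\nu_K}-(|K|-|E|)^{\nu_K}}\Big)^{\nn}\,\|f\|_E .
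\]
\end{corollary}

\begin{proof}
Since $a_K\ge\diam(K)$, monotonicity of the Bang degree gives $\dd+1\le2\dd\le\nn$. So Theorem~\ref{t:main} applies, and $(2e^3)^{2\dd}\le\mathbf C_\nn$.
\end{proof}

The hypothesis $\mu_j\ge j$ of \cite{Rai26} is not needed.

\subsection{The method and its relation to earlier work}

The proof in \cite{Rai26} restricts $f$ to a polynomial curve in $K$. It has three main components. The first is the univariate inequality \cite[Theorem B]{NSV}, whose proof is redone for vector-valued maps in a chain of six lemmas. The second is a complex-analytic estimate for the derivatives of $f$ along polynomial curves, which is the source of $a_K$ and of the condition $\mu_j\ge j$. The third is a measure estimate quoted from \cite[Corollary 9.11]{Pie}.

We use none of these results, and we restrict $f$ only to a line segment. The central observation (Proposition~\ref{p:remainder}) is that, for a function $g$ on $[0,1]$ with $|g(0)|\ge b_0$ and a set $F\subseteq[0,1]$ of positive measure,
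\begin{equation}\label{eq:idea}
 \frac{M_k\,|F|^k}{k!}\le e^{6\dd}\,\|g\|_F\quad\text{for some } k\le\dd .
\end{equation}
The left-hand side bounds a Taylor remainder at distance $|F|$. Hence $f$ may be replaced by a Taylor polynomial, and the cusps of $K$ have to be dealt with only for polynomials. Even there, they matter only when $E$ fills almost all of $K$, where a rough averaging argument suffices. Apart from calculus, the proof relies on \eqref{eq:Remez}, Markov's inequality, and B\'ezout's bound.

Several ingredients have precedents. Lemma~\ref{l:Bang} is a variant of Bang's theorem on zeros of successive derivatives \cite{Ban} (see also \cite[\S3]{NSV} and \cite[Section 3]{Rai23}), with small values in place of zeros. The comparison function in its proof is modeled on Bang's differential inequality \cite[\S5.1]{NSV}. The closest relative of \eqref{eq:idea} known to us is \cite[Claim 4.10]{NSV}. There $F$ is an interval and an extra remainder of order $2\dd$ appears, whose absorption brings in $\gamma$. We avoid this term by interpolating with Whittaker's cardinal series \cite{Whi}. Taylor approximation was combined with the polynomial Remez inequality by Yomdin \cite{Yom}, in whose estimates the remainder is kept. The curves in Lemma~\ref{l:curve}, and the Jacobian condition that makes them useful, come from \cite{Pie}. That lemma is a rough substitute for the results of \cite{Pie} used in \cite{Rai26}, and we prove it directly.

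\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the definition of $\sK(\R^n)$ and the classical facts on polynomials. The bound \eqref{eq:idea} is proved in Section~\ref{sec:Taylor}, and the geometry of $K$ is treated in Section~\ref{sec:local}. The two are combined in Section~\ref{sec:proof}.

\subsection{Notation}

We write $|E|$ for Lebesgue measure, $|x|$ for the Euclidean norm, and $B(x,r)$ for closed balls. For $f=(f_1,\dots,f_m)$ we put $\|f\|_E:=\sup_{x\in E}\sum_i|f_i(x)|$. All polynomials are real.

\section{Admissible sets and polynomial inequalities}\label{sec:prelim}

This section collects known material.

\subsection{Admissible sets}

The next definition combines \cite[Definitions 4.5 and 4.6]{Rai26}, which are based on \cite{Pie}.

\begin{definition}[The family $\sK(\R^n)$]\label{d:adm}
A nonempty compact set $K\subseteq\R^n$ belongs to $\sK(\R^n)$ if there are integers $d,q\ge1$ and numbers $\delta_1,\delta_2,\delta_3>0$ as follows. For each $w\in K$ there are a compact set $K_w\subseteq[0,1]^n$, a point $a_w\in K_w$, and a polynomial map $R_w:\R^n\to\R^n$ of degree at most $d$ such that, with $\Upsilon_w(x):=R_w(x_1^{1/q},\dots,x_n^{1/q})$ for $x\in[0,\infty)^n$:
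\begin{enumerate}
\item $|K_w|\ge\delta_1$, and $K_w$ is star-shaped about $a_w$;
\item the absolute values of the coefficients of $J_w:=\det R_w'$ have sum in $[\delta_2,\delta_3]$;
\item for each $i$, either $a_{w,i}=0$ or $\Upsilon_w$ is polynomial in $x_i$ (that is, all exponents of the $i$-th variable in $R_w$ are divisible by $q$);
\item $\Upsilon_w(a_w)=w$ and $\Upsilon_w(K_w)\subseteq K$.
\end{enumerate}
\end{definition}

\subsection{Polynomials on intervals and convex bodies}

Let $Q$ be a univariate polynomial of degree at most $j$. Markov's inequality states that $\|Q'\|_{[0,1]}\le2j^2\|Q\|_{[0,1]}$; see \cite[Section 5.1]{BE} for this and for \eqref{eq:Remez}. Since $T_j(x)\le(x+\sqrt{x^2-1})^j$ for $x\ge1$, inequality \eqref{eq:Remez} gives
\begin{equation}\label{eq:Remez2}
 \|Q\|_I\le\Big(\frac{1+\sqrt\eta}{1-\sqrt\eta}\Big)^j\|Q\|_F\le\Big(\frac4{1-\eta}\Big)^j\|Q\|_F
 \quad\text{if } |F|\ge(1-\eta)|I|>0 .
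\end{equation}

The following lemma is due to Brudnyi and Ganzburg \cite{BG}; we include the short proof.

\begin{lemma}\label{l:BG}
Let $L\subseteq\R^n$ be a convex body, $w\in L$, and $E\subseteq L$ a Borel set with $|E|>0$. Put
\begin{equation}\label{eq:r}
 r:=1-\Big(1-\frac{|E|}{|L|}\Big)^{1/n}\ge\frac{|E|}{n|L|}.
\end{equation}
There is $x\in L$ such that $F:=\{t\in[0,1]:w+t(x-w)\in E\}$ satisfies $|F|\ge r$. Consequently, $|P(w)|\le(4/r)^j\|P\|_E$ for each polynomial $P$ of degree at most $j$.
\end{lemma}

\begin{proof}
Compute $|E|$ and $|L|$ in polar coordinates centered at $w$. On some ray, meeting $L$ in a segment $[w,x]$ with $x\ne w$, the ratio of the two radial integrals is at least $|E|/|L|$. Thus
\[
 \frac{|E|}{|L|}\le\int_Fnt^{n-1}\,dt\le\int_{1-|F|}^1nt^{n-1}\,dt=1-(1-|F|)^n,
\]
which means $|F|\ge r$. The last assertion is \eqref{eq:Remez2} on this segment.
\end{proof}

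\section{Bounds for the Taylor remainder}\label{sec:Taylor}

Here we prove \eqref{eq:idea}. Throughout the section, $\mu$ is a weight, $M_0>b_0>0$, the degree $\dd:=\dd_\mu(b_0/M_0)$ is finite, and $N:=\dd+1$. We fix a $(\mu^{|N},M_0)$-smooth function $g:[0,1]\to\R$ with $|g(0)|\ge b_0$.

\begin{lemma}\label{l:Bang}
If $0\le\xi_0\le\dots\le\xi_{N-1}\le1$, then $|g^{(k)}(\xi_k)|\ge e^{k-N}M_k$ for some $0\le k<N$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the continuous piecewise affine function that starts at $\varphi(0)=j_0=\lceil\log(M_0/b_0)\rceil$ and has slope $e\mu_j$ while it climbs from $j-1$ to $j$. It reaches $N$ at time $\sum_{j=j_0+1}^N(e\mu_j)^{-1}$, which is at least $1$ by the definition of $\dd$. So $\varphi\le N$ on $[0,1]$.

Suppose that the lemma fails, and put $\xi_N:=1$. We show by descending induction on $k=N,\dots,0$ that
\[
 |g^{(k)}(t)|\le M_ke^{k-\varphi(t)},\qquad 0\le t\le\xi_k .
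\]
This is trivial where $\varphi(t)\le k$, in particular for $k=N$. If $\varphi(t)>k$, then $\varphi'\ge e\mu_{k+1}$ to the right of $t$, and therefore
\begin{align*}
 |g^{(k)}(t)|&<M_ke^{k-N}+\int_t^{\xi_k}M_{k+1}e^{k+1-\varphi(s)}\,ds\\
 &\le M_ke^k\Big(e^{-N}+\int_t^{\xi_k}\varphi'(s)e^{-\varphi(s)}\,ds\Big)\le M_ke^{k-\varphi(t)},
\end{align*}
since $\varphi(\xi_k)\le N$. This completes the induction. As $\varphi(0)>0$, the strict inequality applies to $k=0$ and $t=0$. It gives $|g(0)|<M_0e^{-j_0}\le b_0$, a contradiction.
\end{proof}

\begin{proposition}\label{p:remainder}
For each measurable $F\subseteq[0,1]$ with $|F|>0$ there is $0\le k\le\dd$ such that
\[
 \frac{M_k\,|F|^k}{k!}\le e^{6\dd}\,\|g\|_F .
\]
\end{proposition}

\begin{proof}
Let $h:=|F|/N$. Since $\int_0^h\#(F\cap(s+h\Z))\,ds=Nh$, there are points $t_1<\dots<t_N$ in $F$ whose differences lie in $h\Z$. The cardinal series
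\[
 u(t):=\sum_{i=1}^Ng(t_i)\int_0^1\cos\frac{\pi s(t-t_i)}h\,ds
\]
agrees with $g$ at these points, and $|u^{(k)}|\le\frac N{k+1}(\pi/h)^k\|g\|_F$ for all $k\ge0$.

Repeated use of Rolle's theorem gives, for each $k<N$, a list of $N-k$ zeros of $(g-u)^{(k)}$, each list interlacing the preceding one. The smallest members $\xi_k$ of these lists increase with $k$. By Lemma~\ref{l:Bang}, for some $k\le\dd$,
\[
 e^{k-N}M_k\le|g^{(k)}(\xi_k)|=|u^{(k)}(\xi_k)|\le\frac N{k+1}\Big(\frac{\pi N}{|F|}\Big)^k\|g\|_F .
\]
Using $\pi/e<2$ and $N\le2\dd$, we obtain
\[
 \frac{M_k|F|^k}{k!}\le e^N\,\frac{(2N)^{k+1}}{(k+1)!}\,\|g\|_F\le e^{3N}\|g\|_F\le e^{6\dd}\|g\|_F .\qedhere
\]
\end{proof}

\section{A local Remez inequality for polynomials}\label{sec:local}

This is the only section in which Definition~\ref{d:adm} is used. Fix $K\in\sK(\R^n)$ and put $\Delta:=\diam(K)$. We first find curves that spend little time in a given small set.

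\begin{lemma}\label{l:curve}
There are $C,\sigma>0$, depending only on $n,d,q,\delta_1,\delta_2$, such that for each $w\in K$ and each Borel set $Z\subseteq K$ there is a polynomial curve $p:[0,1]\to K$ of degree at most $d$ with $p(0)=w$ and $|p^{-1}(Z)|\le C|Z|^\sigma$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the preimages of $Z$ in $[0,1]^n$ under $\Upsilon_w$ and $R_w$, respectively. Since $X$ is the image of $Y$ under $y\mapsto(y_1^q,\dots,y_n^q)$, we have $|X|\le q^n|Y|$.

By B\'ezout's bound \cite[Section 11.5]{BCR}, each fiber of $R_w$ contains at most $d^n$ points with $J_w\ne0$. So a change of variables gives $\int_Y|J_w|\le d^n|Z|$. If $|Y|>0$, it follows that $|J_w|\le2d^n|Z|/|Y|$ on a subset of $Y$ of measure at least $|Y|/2$. As $\deg J_w\le nd$, Lemma~\ref{l:BG} for the cube yields
\[
 \|J_w\|_{[0,1]^n}\le\Big(\frac{8n}{|Y|}\Big)^{nd}\,\frac{2d^n|Z|}{|Y|}.
\]
By (2) and the equivalence of norms on polynomials of degree at most $nd$, the left-hand side is at least a positive constant depending on $n,d,\delta_2$. Hence
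\begin{equation}\label{eq:X}
 |X|\le C_1|Z|^{1/(nd+1)},\qquad C_1=C_1(n,d,q,\delta_2).
\end{equation}

For $x\in K_w$ consider the curve
\[
 p_x(t):=\Upsilon_w\big(a_w+t^q(x-a_w)\big),\qquad 0\le t\le1 .
\]
By (1) and (4), it starts at $w$ and stays in $K$. A monomial $y^\beta$ of $R_w$ contributes the product of the factors $(a_{w,i}+t^q(x_i-a_{w,i}))^{\beta_i/q}$. By (3), the $i$-th factor is a polynomial in $t$ of degree at most $\beta_i$. So $p_x$ is polynomial of degree at most $d$.

For fixed $t>0$, the set of $x\in K_w$ with $p_x(t)\in Z$ has measure at most $t^{-nq}|X|$. Fubini's theorem and the inequality $\min\{1,s\}\le s^{1/(2nq)}$ give
\[
 \frac1{|K_w|}\int_{K_w}|p_x^{-1}(Z)|\,dx\le\int_0^1\min\Big\{1,\frac{|X|}{\delta_1t^{nq}}\Big\}\,dt\le2\Big(\frac{|X|}{\delta_1}\Big)^{1/(2nq)} .
\]
In view of \eqref{eq:X}, one of the curves $p_x$ is as required.
\end{proof}

\begin{proposition}\label{p:local}
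For each $\rho\in(0,1]$ there is $\epsilon=\epsilon(K,\rho)\in(0,\frac12]$ such that
\[
 |P(w)|\le e^j\,\|P\|_{E\cap B(w,\rho\Delta)}
\]
for all $w\in K$, all Borel sets $E\subseteq K$ with $|E|\ge(1-\epsilon)|K|$, and all polynomials $P$ of degree at most $j$.
\end{proposition}

\begin{proof}
Put $\tau:=\rho/(2d^2)$ and $\eta:=(2d+1)^{-2}$, and choose $\epsilon$ with $C(\epsilon|K|)^\sigma\le\eta\tau$. Let $p$ be the curve from Lemma~\ref{l:curve} for $Z=K\setminus E$. Then $F:=[0,\tau]\cap p^{-1}(E)$ has measure at least $(1-\eta)\tau$. Markov's inequality, applied to $\langle p-w,v\rangle$ for unit vectors $v$, shows $|p'|\le2d^2\Delta$. Hence $p(F)\subseteq E\cap B(w,\rho\Delta)$. Now \eqref{eq:Remez2} for $P\circ p$ on $[0,\tau]$ gives
\[
 |P(w)|\le(1+1/d)^{dj}\,\|P\circ p\|_F\le e^j\,\|P\|_{E\cap B(w,\rho\Delta)} .\qedhere
\]
\end{proof}

\section{Proof of the Remez inequality}\label{sec:proof}

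We now apply the polynomial inequalities to a Taylor polynomial of $f$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $E$ is closed and that $L$ is the convex hull of $K$, so that $\diam(L)=\diam(K)=:\Delta$. Choose $w\in K$ at which $\|f\|_K$ is attained. We may also assume that $m=1$. Indeed, the function $\sum_i\operatorname{sgn}(f_i(w))f_i$ is $(\mu^{|\dd+1},M_0)$-smooth, has the value $\|f\|_K$ at $w$, and is dominated by $\sum_i|f_i|$.

With the notation of Proposition~\ref{p:local}, set
\[
 c:=\frac{|K|}{n|L|},\qquad\epsilon:=\epsilon(K,c/2),\qquad\nu_K:=c\,\epsilon .
\]
These numbers depend only on $K$.

Let $r$, $x$, and $F$ be given by Lemma~\ref{l:BG}, so that $c\lambda\le r\le|F|\le1$. Apply Proposition~\ref{p:remainder} to $g(t):=f(w+t(x-w))$ and the weight $\Delta\mu$. We obtain $k\le\dd$ with
\begin{equation}\label{eq:k}
 \frac{M_k(r\Delta)^k}{k!}\le e^{6\dd}\,\|f\|_E .
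\end{equation}
If $k=0$ we are done, because $\|f\|_K\le M_0$. Otherwise let $P$ be the Taylor polynomial of $f$ at $w$ of order $k-1$. Then $|P(w)|=\|f\|_K$ and $|f(y)-P(y)|\le M_k|y-w|^k/k!$ for $y\in L$. By \eqref{eq:k},
\begin{equation}\label{eq:P}
 |P(y)|\le\Big(1+e^{6\dd}\Big(\frac{|y-w|}{r\Delta}\Big)^k\Big)\|f\|_E,\qquad y\in E .
\end{equation}
In particular, $\|P\|_E\le2e^{6\dd}r^{-\dd}\|f\|_E$, and Lemma~\ref{l:BG} gives
\begin{equation}\label{eq:convex}
 \|f\|_K\le\Big(\frac4r\Big)^{\dd-1}\|P\|_E\le\Big(\frac{2e^3}r\Big)^{2\dd}\|f\|_E .
\end{equation}
If $K$ is convex, then $r=1-(1-\lambda)^{1/n}$, and this is \eqref{eq:main} with $1/n$ in place of $\nu_K$. For general $K$ there are two cases.

If $\lambda<1-\epsilon$, then
\[
 1-(1-\lambda)^{\nu_K}\le\nu_K\log\frac1{1-\lambda}\le\frac{\nu_K\lambda}{1-\lambda}\le c\lambda\le r,
\]
so \eqref{eq:main} follows from \eqref{eq:convex}.

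If $\lambda\ge1-\epsilon$, then $r\ge c/2$. Proposition~\ref{p:local} and \eqref{eq:P} yield
\[
 \|f\|_K\le e^{\dd-1}\|P\|_{E\cap B(w,r\Delta)}\le e^{\dd-1}\cdot2e^{6\dd}\|f\|_E\le(2e^3)^{2\dd}\|f\|_E,
\]
which again implies \eqref{eq:main}.
\end{proof}

\begin{remark}
The proof is effective: $\nu_K$ can be computed from $n,d,q,\delta_1,\delta_2$ and the volumes of $K$ and of its convex hull.
\end{remark}

\end{document}
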